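\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\title{The Square of the Ruler Continued Fraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\sigma=[1,2,1,4,1,2,1,8,\ldots]$ be the continued fraction built from
the ruler sequence. Badziahin and Shallit proved that $\sigma^2$ has
irrationality measure at least $8/3$. We give a short proof, based on one
application of the Cayley--Hamilton theorem. It also yields the
transcendence of $\sigma$ and the doubly exponential growth of certain
partial quotients of $\sigma^2$. As a supplement, we show that the
measure is exactly $8/3$.
\end{abstract}

\section{Introduction}

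Every real irrational number $x$ has a unique {\it continued fraction\/}
expansion
$$
x=[k_0,k_1,k_2,\ldots]=k_0+\cfrac{1}{k_1+\cfrac{1}{k_2+\cdots}}
$$
with integer partial quotients $k_i$, positive for $i\ge1$. Large partial
quotients correspond to good rational approximations. The quality of these
is recorded by the {\it irrationality measure\/} $\mu(x)$, the supremum of
the $\mu$ such that $|x-p/q|<q^{-\mu}$ for infinitely many fractions $p/q$.

Periodic expansions give quadratic numbers, while many other simple
patterns force transcendence. Queff\'elec \cite{Q} proved this for the
Thue--Morse sequence. Adamczewski and Bugeaud \cite{AB} proved it for all
expansions that begin with arbitrarily long palindromes and are not
ultimately periodic.

This note concerns the {\it ruler sequence\/} $s_i=2^{\nu_2(i+1)}$, where
$\nu_2$ is the $2$-adic valuation, and the number
$$
\sigma=[s_0,s_1,s_2,\ldots]=[1,2,1,4,1,2,1,8,\ldots].
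$$
In 2004, Hanna and Wilson observed very large terms in the expansion
$$
\sigma^2=[1,1,4,1,74,1,8457,1,186282390,1,1,1,2,1,430917181166219,\ldots]
$$
(see \cite{BS} and \cite[A100864, A100865]{OEIS}). Badziahin and Shallit
\cite{BS} accounted for them by proving that $\mu(\sigma^2)\ge 8/3$. They
approximate $\sigma$ by periodic continued fractions whose squares are
rational, and show that a large factor cancels from each square. The
cancellation is obtained from two matrix recursions, a Euclidean division,
and a polynomial identity with a nine-term right-hand side. We know of no
other proof in the literature.

We reach the same fractions and the same factor, both due to \cite{BS},
without these computations and without periodic continued fractions. The
point is that the factor is twice the trace of a matrix. The
Cayley--Hamilton theorem gives a recurrence in terms of this trace, from
which the error and the cancellation each follow in a few lines.

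The tools are familiar. Palindromic prefixes were used to approximate a
number together with its square by Roy \cite{Roy1}, and then in \cite{AB}.
Applying Cayley--Hamilton to recursively defined matrix products is
standard in the theory of trace maps \cite{AP} and in Roy's work on
extremal numbers \cite{Roy2}. Versions in characteristic $2$ of the first
two formulas of Lemma~\ref{rec} appear in the paper of Hu and Lasjaunias
\cite[Lemma 3.2]{HL} on period-doubling continued fractions.

We write $p_i/q_i=[k_0,\ldots,k_i]$ for the convergents of $x$. The proof
of the main theorem uses just two facts about them: they tend to $x$, and
\begin{equation}\label{mat}
M(k_0,\ldots,k_i):=
\begin{bmatrix}k_0&1\\1&0\end{bmatrix}\cdots
\begin{bmatrix}k_i&1\\1&0\end{bmatrix}
=\begin{bmatrix}p_i&p_{i-1}\\ q_i&q_{i-1}\end{bmatrix}.
\end{equation}

\section{Four sequences}

For $n\ge1$ let $M_n=M(s_0,\ldots,s_{2^n-2})$. Since
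$\nu_2(2^n+j)=\nu_2(j)$ for $0<j<2^n$, we have
$$
M_{n+1}=M_n\,M(2^n)\,M_n .
$$
By induction every $M_n$ is symmetric, so we may define integers
$a_n,b_n,c_n,t_n$ by
$$
M_n=\begin{bmatrix}a_n&b_n\\ b_n&c_n\end{bmatrix},
\qquad t_n=2^na_n+2b_n .
$$
They are all positive, except for $c_1$, and they begin as follows.

\begin{center}
\begin{tabular}{c|cccc}
$n$ & $a_n$ & $b_n$ & $c_n$ & $t_n$\\
\hline
1 & 1 & 1 & 0 & 4\\
2 & 4 & 3 & 2 & 22\\
3 & 88 & 65 & 48 & 834\\
4 & 73392 & 54209 & 40040 & 1282690
\end{tabular}
\end{center}

\begin{lemma}\label{rec}
For $n\ge1$ we have
$$
a_{n+1}=t_na_n,\qquad b_{n+1}=t_nb_n-1,\qquad c_{n+1}=t_nc_n+2^n .
$$
\end{lemma}

\begin{proof}
The matrix $X=M_nM(2^n)$ has trace $t_n$. It has determinant $1$, being a
product of $2^n$ matrices of determinant $-1$. Hence $X^2=t_nX-I$.
Multiplying on the right by $M(2^n)^{-1}$ gives
\[
M_{n+1}=t_nM_n-\begin{bmatrix}0&1\\1&-2^n\end{bmatrix}.\qedhere
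\]
\end{proof}

\section{Rational approximations to $\sigma^2$}\label{main}

\paragraph{The error.}
Let $n\ge2$. By \eqref{mat}, the fractions $a_n/b_n$ and $b_n/c_n$ are
consecutive convergents of $\sigma$, so their product $a_n/c_n$ tends to
$\sigma^2$. Lemma~\ref{rec} gives $c_{n+1}>t_nc_n$ and
\begin{equation}\label{step}
0<\frac{a_n}{c_n}-\frac{a_{n+1}}{c_{n+1}}
=\frac{2^na_n}{c_nc_{n+1}}
<\frac{t_n-1}{c_nc_{n+1}}
<\frac1{c_n^2}-\frac1{c_{n+1}^2}.
\end{equation}
Summing from $n$ onward, we get
\begin{equation}\label{err}
0<\frac{a_n}{c_n}-\sigma^2<\frac1{c_n^2}.
\end{equation}

\paragraph{The common factor.}
Let $n\ge1$. By Lemma~\ref{rec},
\begin{equation}\label{trace}
t_{n+1}=2^{n+1}t_na_n+2(t_nb_n-1)=2t_n(t_n-b_n)-2 .
\end{equation}
Thus, modulo $2t_n$, we have $t_{n+1}\equiv-2$, and the lemma gives
$$
a_{n+2}\equiv-2t_na_n\equiv0,\qquad
c_{n+2}\equiv-2(t_nc_n+2^n)+2^{n+1}\equiv0 .
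$$
So $P_n:=a_{n+2}/(2t_n)$ and $Q_n:=c_{n+2}/(2t_n)$ are positive integers.

\paragraph{The exponent.}
We have $P_n/Q_n>\sigma^2>1$ by \eqref{err}, and $t_{n+1}<2t_n^2$ by
\eqref{trace}. Since $a_n<t_n$, it follows that
$$
Q_n<P_n=\tfrac12a_nt_{n+1}<t_n^3 .
$$
Now \eqref{err}, at index $n+2$, becomes
\begin{equation}\label{final}
0<\frac{P_n}{Q_n}-\sigma^2<\frac1{4t_n^2Q_n^2}<\frac1{4Q_n^{8/3}}
\qquad(n\ge1).
\end{equation}
The fractions $P_n/Q_n$ are distinct by \eqref{step}. Also, $\sigma^2$
cannot be a fraction with denominator $v\ge1$, because \eqref{final} would
then give $v>4t_n^2Q_n$ for all $n$. This completes the proof of the main
theorem.

\begin{theorem}[Badziahin and Shallit]\label{thm}
The number $\sigma^2$ is irrational, and $\mu(\sigma^2)\ge8/3$.
\end{theorem}

The consequences drawn in \cite{BS} follow as they do there. Roth's
theorem \cite{Roth} says that $\mu(x)=2$ for all real algebraic irrationals
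$x$, so $\sigma^2$ and $\sigma$ are transcendental.

For the partial quotients we recall two more classical facts
\cite[Theorems 9, 13 and 19]{K}. First, a fraction $p/q$ with
$|x-p/q|<1/(2q^2)$ is equal to a convergent of $x$. Second,
\begin{equation}\label{classical}
\frac1{(k_{i+1}+2)q_i^2}\le\frac1{q_i(q_i+q_{i+1})}
<\left|x-\frac{p_i}{q_i}\right|<\frac1{q_iq_{i+1}} .
\end{equation}

\begin{corollary}\label{cor}
For $n\ge1$, the fraction $P_n/Q_n$ is equal to a convergent of
$\sigma^2$, and the next partial quotient $A_n$ satisfies
$$
A_n>4t_n^2-2>2^{2^{n+1}} .
$$
\end{corollary}

\begin{proof}
By \eqref{final}, $P_n/Q_n$ equals a convergent, whose denominator is at
most $Q_n$. Comparing \eqref{final} with \eqref{classical} gives
$A_n+2>4t_n^2$. Finally, $t_1=4$, and \eqref{trace} can be written
$t_{n+1}=t_n^2+2^na_nt_n-2>t_n^2$. Hence $t_n\ge2^{2^n}$.
\end{proof}

The table shows the first three cases. For comparison, our $a_n$, $b_n$,
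$c_n$, $t_n$ are the $g_n$, $w_n$, $c_n$, $r_n$ of \cite{BS}, where
$P_n$, $Q_n$, $A_n$ carry the index $n+2$.

\begin{center}
\begin{tabular}{c|cccc}
$n$ & $P_n$ & $Q_n$ & $4t_n^2-2$ & $A_n$\\
\hline
1 & 11 & 6 & 62 & 74\\
2 & 1668 & 910 & 1934 & 8457\\
3 & 56438360 & 30790712 & 2782222 & 186282390
\end{tabular}
\end{center}

\section{Further remarks}

Badziahin and Shallit point out that their bound extends to
$s_i=f(\nu_2(i+1))$, where $f$ takes positive integer values, $f(0)=1$, and
$f(n+1)=2f(n)$ for infinitely many $n$. The proof above covers this case,
and does not need $f(0)=1$. Put $t_n=f(n)a_n+2b_n$. Then Lemma~\ref{rec}
and \eqref{step} hold with $f(n)$ in place of $2^n$, so \eqref{err} is
unchanged. The derivation of \eqref{trace} and \eqref{final} applies to
each $n\ge1$ with $f(n+1)=2f(n)$.

For the ruler sequence, Lemma~\ref{rec} also shows that Theorem~\ref{thm}
is sharp, a fact we have not seen in the literature. The main task is to
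check that little else cancels from $P_n/Q_n$. After that we use the
standard principle that a dense enough sequence of good approximations
leaves no room for better ones (compare \cite{AR}).

\begin{proposition}
We have $\mu(\sigma^2)=8/3$.
\end{proposition}

\begin{proof}
Fix $j\ge1$ and work modulo $t_j$. Lemma~\ref{rec} gives
$(a_{j+1},b_{j+1},c_{j+1})\equiv(0,-1,2^j)$, and then
$(a_{j+2},b_{j+2},c_{j+2})\equiv(0,1,0)$. Whenever
$(a_m,b_m)\equiv(0,1)$ we have $t_m\equiv2$, so by induction
$$
(a_m,b_m,c_m)\equiv\bigl(0,\,1,\,(m-j-2)2^{m-1}\bigr)\pmod{t_j}
\qquad(m\ge j+2).
$$
Thus $c_{n+2}\equiv(n-j)2^{n+1}$ if $j<n$, and $c_{n+2}\equiv2^{n+1}$ if
$j=n+1$. In both cases $\gcd(t_j,c_{n+2})\le n2^{n+1}$. Since
$2P_n=t_1\cdots t_{n-1}\,t_{n+1}$ and $Q_n\mid c_{n+2}$, we obtain
\begin{equation}\label{gcd}
\gcd(P_n,Q_n)\le(n2^{n+1})^n=t_n^{o(1)}\qquad(n\to\infty),
\end{equation}
where the last step uses $t_n\ge2^{2^n}$.

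Next, $b_n\le a_n$ gives $a_n<t_n\le2^{n+1}a_n$. As
$a_n/c_n\to\sigma^2$, it follows that $c_n=t_n^{1+o(1)}$. We also know that
$t_n^2<t_{n+1}<2t_n^2$. Hence $Q_n=t_n^{3+o(1)}$. By \eqref{step} and
\eqref{err}, the error $P_n/Q_n-\sigma^2$ lies between $1/c_{n+3}$ and
$1/c_{n+2}^2$, so it equals $t_n^{-8+o(1)}$.

Let $p_i/q_i$ now be the convergents of $\sigma^2$, and write
$P_n/Q_n=p_{i(n)}/q_{i(n)}$ by Corollary~\ref{cor}. The errors strictly
decrease, so $i(n)$ strictly increases. The estimates just obtained,
with \eqref{gcd} and \eqref{classical}, give
$$
q_{i(n)}=t_n^{3+o(1)},\qquad
q_{i(n)+1}=t_n^{5+o(1)},\qquad
q_{i(n+1)}=t_n^{6+o(1)} .
$$
Therefore $\log q_{i+1}/\log q_i$ equals $5/3+o(1)$ for $i=i(n)$, and is
at most $6/5+o(1)$ for $i(n)<i<i(n+1)$. By the two classical facts
recalled in Section~\ref{main},
\[
\mu(\sigma^2)=1+\limsup_{i\to\infty}\frac{\log q_{i+1}}{\log q_i}
=\frac83 .\qedhere
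\]
\end{proof}

\end{document}
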